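\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textsc{\Large\textbf{Finite-time singularities in magneto-frictional relaxation\\ and in MHD with ambipolar diffusion}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize We consider the magneto-frictional equations and the non-resistive MHD system with ambipolar diffusion in three space dimensions. Both are shown to be locally well-posed in Sobolev spaces, whatever the zero set of the magnetic field. We then prove that smooth solutions form singularities in finite time. For the magneto-frictional equations, this answers a question recorded as open by He, Farrell, Hu and Andrews.

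No symmetry is needed: any null point carrying a current destroys the $C^1$ regularity of a magneto-frictional solution within an explicit time, and both systems blow up for an open and dense set of data on $\R^3$. Null points are not needed either: we exhibit a field without zeros, obtained from a uniform field by two shears, whose evolution becomes singular.}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 76W05, 35K65, 35B44 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize magneto-friction; ambipolar diffusion; magnetic null points; local well-posedness; finite time blow-up.}

\section{Introduction}

In 1972, Parker \cite{Par} conjectured that a perfectly conducting plasma typically develops current singularities while its magnetic field relaxes; see the review \cite{PH}. A standard tool for studying such relaxation, and for computing magnetic fields in the solar corona, is the \emph{magneto-frictional system} \cite{CS,YSA}
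\begin{equation}\label{MF}
\pa_tB=\curl\big(\eta\,(J\times B)\times B\big),\qquad J=\curl B,\qquad \dv B=0 .
\end{equation}
Here $B(t,x)\in\R^3$ is the magnetic field, $J$ is the current and $\eta>0$ is a constant. The same non-linearity appears in the equations of \emph{magnetohydrodynamics with ambipolar diffusion}, also called ion slip:
\begin{equation}\label{AD}
\left\{\begin{array}{l}
\pa_tu+u\cdot\nabla u+\nabla\pi-\nu\Delta u=J\times B\\[1ex]
\pa_tB=\curl\big((u+\eta\,J\times B)\times B\big)\\[1ex]
\dv u=\dv B=0 .
\end{array}\right.
\end{equation}
In \eqref{AD}, $u$ is the velocity of the fluid, $\pi$ its pressure and $\nu\ge0$ its viscosity. We work on $\Omega=\R^3$ or on $\Omega=\T^3$, where $\T=\R/2\pi\mathbb Z$. The two systems are treated together, with the convention that $u\equiv0$ in \eqref{MF}. Throughout, we write
\[
v:=J\times B,\qquad\qquad w:=u+\eta v .
\]

\subsection*{Derivation of the models}

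In a weakly ionised gas, the field is frozen into the ions, whose inertia is negligible. The Lorentz force $v$ is then balanced by friction against the neutral particles, so the ions move with velocity $w$. This gives \eqref{AD}; see \cite{BZ,MPN}. Holding the background at rest gives \eqref{MF}.

Since $(J\times B)\times B=-|B|^2J_\perp$, where $J_\perp$ is the part of $J$ orthogonal to $B$, the non-linearity acts as a diffusion with coefficient $\eta|B|^2$. It is degenerate in two ways. It ignores the current parallel to $B$, and it vanishes altogether at the \emph{null points}, where $B=0$. Null points with invertible Jacobian matrix persist under small perturbations, so they cannot be dismissed as exceptional.

\subsection*{Previous mathematical results}

For a unidirectional field depending on one variable, \eqref{MF} is a signed porous medium equation. In that setting the steepening of $B$ at its zeros is well understood: see Brandenburg and Zweibel \cite{BZ}, Hoyos, Reisenegger and Valdivia \cite{HRV}, Low \cite{Low}, Yeates \cite{Ye} and Moreno-Insertis, Priest and N\'obrega-Siverio \cite{MPN}. Those fields vanish on whole planes, a feature which an arbitrarily small perturbation removes. For two- and three-dimensional null points, there is numerical and formal evidence of collapse in these and related models \cite{ZB,PNSP,PC}. In their study of \eqref{MF} in three dimensions, He, Farrell, Hu and Andrews \cite{HFHA} state that the formation of singularities in finite time is an open question. We know of no well-posedness theorem for that system either.

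More is known about neighbouring models. If $\eta J\times B$ is replaced by its divergence-free part, \eqref{MF} becomes one of Moffatt's magnetic relaxation equations. Brenier \cite{Bre} constructed dissipative solutions of it in the plane, and Beekie, Friedlander and Vicol \cite{BFV} proved local well-posedness. One-dimensional compressible relaxation models are studied by Kim \cite{Kim} and by Cobb, S\'anchez-Sim\'on del Pino and Vel\'azquez \cite{CSV}; the latter prove blow-up for an effective limit equation. For the ion-slip term in the presence of Ohmic resistivity, which removes both degeneracies, see \cite{FJNZ}.

\subsection*{Contents of the paper and main results}

Our starting point is the work of Fanelli and Granero-Belinch\'on \cite{FG} on Kolmogorov's model of turbulence in one dimension, where the viscosity is proportional to an unknown $k\geq0$. They use $\sqrt k$ as a variable, so that the degenerate dissipation suffices to close the Sobolev estimates. They then evaluate the equations at a zero of $k$, kept in place by a parity assumption. There the diffusion reduces to a term with a sign, and a Riccati inequality follows. We carry this idea over to \eqref{MF} and \eqref{AD}, where the square root of the diffusivity is the field $B$ itself.

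\paragraph{A toy-model.} If $B=b(t,x_1)e_2$, then \eqref{MF} reads $\pa_tb=\eta\,\pa_1(b^2\pa_1b)$. A zero of $b$ does not move, and the slope $p$ at that zero solves $p'=2\eta p^3$, so it blows up. This computation is classical; see for instance \cite{HRV}.

In three dimensions the slope becomes the matrix $\nabla B$. It still solves a closed ordinary differential equation at a null point, and we find that the current obeys
\[
\frac{d}{dt}|J|^2=2\eta|J|^4+\eta|Q|^2,
\]
where $Q$ is a commutator built from $\nabla B$. The square $|Q|^2$ plays the role of the signed term in \cite{FG}, and no parity is required.

\paragraph{Local well-posedness.} We call a field on $\T^3$ \emph{planar} if it is independent of $x_3$ and its third component is zero. We set $H^\infty=\bigcap_mH^m$.

\begin{thm}\label{t:local}
Let $m\geq3$ be an integer and let $u_0,B_0\in H^m(\Omega)$ be divergence-free. There is a time
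\[
T\geq c(\eta)\big(1+\|u_0\|_{H^3}^2+\|B_0\|_{H^3}^2\big)^{-1}
\]
such that \eqref{AD}, or \eqref{MF} if $u$ is deleted, has a unique solution with these data and with
\[
u,B\in L^\infty([0,T];H^m)\cap\bigcap_{s<m}C([0,T];H^s),\qquad J\times B\in L^2([0,T];H^m).
\]
The lifespan $T^*$ does not depend on $m$. If the data belong to $H^\infty$ and $T^*<\infty$, then
\begin{equation}\label{crit}
\int_0^{T^*}\Big(\|\nabla u\|_{L^\infty}+\|\nabla B\|_{L^\infty}^2+\|\nabla(J\times B)\|_{L^\infty}\Big)dt=+\infty .
\end{equation}
For planar data, \eqref{crit} holds without its last term.
\end{thm}

\paragraph{Singularity formation.} The main result is local in space and needs very little regularity. Let $O\subset\R^3$ be open. A \emph{$C^1$ solution of the induction equation} on $[0,T]\times O$ is a pair $(u,B)$ of divergence-free fields, continuous together with $\nabla u$ and $\nabla B$, which satisfies the second equation of \eqref{AD} in the sense of distributions. No equation is imposed on $u$.

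\begin{thm}\label{t:null}
Let $(u,B)$ be a $C^1$ solution of the induction equation on $[0,T]\times O$. Assume that $B_0(x_0)=0$, and that the trajectory of $u$ issued from $x_0$ stays in $O$ on $[0,T]$.
\begin{enumerate}[(a)]
\item If $u\equiv0$ and $J_0(x_0)\neq0$, then $T<\big(2\eta\,|J_0(x_0)|^2\big)^{-1}$.
\item For any $u$, if $\nabla B_0(x_0)$ has a non-real eigenvalue $\lambda$, then $T<\big(8\eta\,|\operatorname{Im}\lambda|^2\big)^{-1}$.
\end{enumerate}
Consequently, for each $m\geq3$ there is an open and dense set of divergence-free fields $B_0\in H^m(\R^3)$ for which $T^*<\infty$, both in \eqref{MF} and, for every $u_0$ and $\nu\geq0$, in \eqref{AD}. On $\T^3$, system \eqref{MF} blows up for an open set of data whose closure contains every field that vanishes somewhere.
\end{thm}

\begin{rmk}
Both constants are attained by the solution $B=\frac12\,j(t)\times x$ of \eqref{MF}, with $j'=\eta|j|^2j$. The assumption $J_0(x_0)\neq0$ cannot be dropped, since a Beltrami field is stationary and may have null points.

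The theorem also covers the boundary value problem of \cite{HFHA}, namely \eqref{MF} in a bounded domain with $B\cdot n=0$ and $J\times n=0$. Indeed, by Lemma \ref{l:null} below, the solution of Theorem \ref{t:local} vanishes wherever $B_0$ does. Data compactly supported in the domain therefore give local solutions of that problem, and statement (a) applies to any $C^1$ solution of it.
\end{rmk}

A planar field can be written as $B=\nabla^\perp\psi:=(-\pa_2\psi,\pa_1\psi,0)$. The \emph{flux function} $\psi$ is periodic when $B$ has mean zero. In that case there is no global solution at all, apart from those with $B\equiv0$.

\begin{thm}\label{t:planar}
Let $u_0,B_0\in H^3(\T^3)$ be planar and divergence-free, and let $B_0=\nabla^\perp\psi_0\not\equiv0$ have mean zero. Then, for \eqref{MF} and for \eqref{AD} with any $\nu\geq0$,
\[
T^*\leq C\,\frac{\|u_0\|_{L^2}^2+\|B_0\|_{L^2}^2}{\eta\,(\osc\psi_0)^4},
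\]
where $\osc=\max-\min$ and $C$ is an absolute constant.
\end{thm}

One might expect singularities to require a null point in the data. Our last result shows that they do not. Set
\begin{equation}\label{Psi}
\Psi_N(x_1,x_2):=x_2+H\cos(x_1+N\sin x_2),\qquad H:=2^{32}.
\end{equation}
This is the coordinate $x_2$ composed with two shears of the torus. Hence $\nabla^\perp\Psi_N$ is the image of a uniform field under a volume-preserving isotopy, and it vanishes nowhere.

\begin{thm}\label{t:free}
Consider \eqref{MF}, or \eqref{AD} with $\nu>0$ and $u_0=0$. If $N$ is large enough, depending only on $\eta$ and $\nu$, then the solution with $B_0=\nabla^\perp\Psi_N$ has $T^*\leq\eta^{-1}N^{-4}$. The same holds for every nowhere vanishing $B_0=\nabla^\perp\psi_0\in H^3(\T^3)$ such that $\psi_0-\Psi_N$ is periodic, with $W^{1,\infty}$ norm at most $1$.
\end{thm}

Thus magneto-frictional relaxation can become singular even when a smooth equilibrium with the same topology exists. For the smooth planar data of Theorems \ref{t:planar} and \ref{t:free}, criterion \eqref{crit} shows that $\nabla B$ is unbounded as $t\to T^*$ in \eqref{MF}.

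Let us also say what is not proved. Our arguments bound the lifespan, but they do not locate the first singularity or describe its profile. We do not claim that Theorem \ref{t:free} survives non-planar perturbations. Parker's conjecture in its original form, which concerns line-tied equilibria without null points, is not settled here.

\subsubsection*{Organisation of the paper}

Section \ref{s:tools} gathers some identities and inequalities. Section \ref{s:apriori} contains the analysis at a null point and the energy estimates. The four theorems are proved in Section \ref{s:proof}, and the barrier needed for the last one is built in Appendix \ref{app}.

\section{Some identities and inequalities}\label{s:tools}

We use Moser's product estimate (see \cite{Tay}, Chapter 13, Section 3): if $|\beta_1|+\dots+|\beta_l|\leq n$, then
\begin{equation}\label{moser}
\big\|\pa^{\beta_1}f_1\cdots\pa^{\beta_l}f_l\big\|_{L^2}\lesssim\sum_{i}\|f_i\|_{H^n}\prod_{i'\neq i}\|f_{i'}\|_{L^\infty}.
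\end{equation}
For a divergence-free field $b$, one has
\begin{equation}\label{curl}
\curl(w\times b)=b\cdot\nabla w-w\cdot\nabla b-b\,\dv w .
\end{equation}
Integration by parts then gives
\begin{equation}\label{ipp}
\Big|\int b\cdot\curl(w\times b)\Big|\lesssim\|\nabla w\|_{L^\infty}\|b\|_{L^2}^2,\qquad
\int b\cdot\curl(f\times B)=-\int f\cdot(\curl b\times B).
\end{equation}

For a planar field $B=\nabla^\perp\psi$, we have
\begin{equation}\label{planar}
J=\Delta\psi\,e_3,\qquad v=-\Delta\psi\,\nabla\psi,\qquad \curl(v\times B)=\nabla^\perp\big(|B|^2\Delta\psi\big).
\end{equation}
The next lemma says that, in the plane, the Lorentz force controls the flux.

\begin{lemma}\label{l:osc}
If $\psi\in C^2(\T^2)$ and $B=\nabla^\perp\psi$, then $(\osc\psi)^2\leq C\|J\times B\|_{L^2}$.
\end{lemma}

\begin{proof}
Write $Z:=(B_1+iB_2)^2=Z_1+iZ_2$. From $v=\dv(B\otimes B)-\frac12\nabla|B|^2$ we get
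\[
2v=(\pa_1Z_1+\pa_2Z_2,\ \pa_1Z_2-\pa_2Z_1).
\]
The Jacobian of $(Z_1,Z_2)$ has zero integral, so $\|\nabla Z\|_{L^2}=2\|v\|_{L^2}$.

On each horizontal circle, $B_2=\pa_1\psi$ vanishes at some point, and there $Z\in[0,\infty)$. On each vertical circle, $B_1$ vanishes at some point, and there $Z\in(-\infty,0]$. Hence
\[
|Z(x)|\leq\dist\big(Z(x),[0,\infty)\big)+\dist\big(Z(x),(-\infty,0]\big)\leq\int_\T|\pa_1Z(s,x_2)|\,ds+\int_\T|\pa_2Z(x_1,s)|\,ds .
\]
It follows that $\|\nabla\psi\|_{L^4}^2=\|Z\|_{L^2}\lesssim\|v\|_{L^2}$. Morrey's inequality $\osc\psi\lesssim\|\nabla\psi\|_{L^4}$ ends the proof.
\end{proof}

\section{\textsl{A priori} estimates}\label{s:apriori}

The first subsection deals with $C^1$ solutions. In the others, the solution is assumed to take values in $H^\infty$, and constants may depend on $\eta$.

\subsection{ODE analysis}\label{ss:ode}

Let $(u,B)$ be a $C^1$ solution of the induction equation on $[0,T]\times O$, and let $X:[0,T]\to O$ solve $X'=u(t,X)$. With the convention $(\nabla B)_{ik}=\pa_kB_i$, define
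\[
M(t):=\nabla B(t,X(t)),\qquad j(t):=J(t,X(t)),\qquad W:=M-M^T,\qquad S:=\tfrac12(M+M^T).
\]
We use $\langle P,P'\rangle=\tr(PP'^T)$ and the associated norm on matrices. Then $Wy=j\times y$ and $|W|^2=2|j|^2$, so that $\tr(WM)=-|j|^2$.

\begin{lemma}\label{l:null}
If $B(0,X(0))=0$, then $B(t,X(t))=0$ on $[0,T]$. Moreover, $M$ is of class $C^1$ and
\begin{equation}\label{ODE}
M'=[A,M]+\eta|j|^2M,\qquad\qquad A:=\nabla u(t,X(t))+\eta\,WM .
\end{equation}
\end{lemma}

\begin{proof}
For small $\veps>0$ and $|y|\leq1$, set
\[
B_\veps(t,y):=\veps^{-1}B(t,X(t)+\veps y),\qquad u_\veps(t,y):=\veps^{-1}\big(u(t,X(t)+\veps y)-X'(t)\big).
\]
By \eqref{curl} and scaling, $(u_\veps,B_\veps)$ solves the same induction equation. By continuity, there is $K$, independent of $\veps$, such that $|u_\veps|+|\nabla B_\veps|\leq K$.

Fix a smooth probability density $\varphi$ supported in the open unit ball, and let $z_\veps(t):=\int\varphi\,B_\veps(t)\,dy$. Then $|B_\veps-z_\veps|\leq2K$. Testing the equation against $\varphi$ gives
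\[
|z_\veps'|\leq C(K,\eta)\,(1+|z_\veps|)^2 .
\]
Suppose that $B(t_0,X(t_0))=0$, so that $|z_\veps(t_0)|\leq2K$. Then $z_\veps$ is bounded uniformly in $\veps$ on $[t_0,t_0+\tau]\cap[0,T]$, where $\tau>0$ depends only on $K$ and $\eta$. Since $|B(t,X(t))|\leq\veps(|z_\veps(t)|+2K)$, the field vanishes at $X(t)$ on that interval. Iterating proves the first claim.

As $\veps\to0$, we therefore have, uniformly in $(t,y)$,
\[
B_\veps\to M(t)y,\qquad\nabla B_\veps\to M(t),\qquad u_\veps+\eta\curl B_\veps\times B_\veps\to A(t)y .
\]
In the limit, $\pa_t(My)=\curl(Ay\times My)$ in the sense of distributions. By \eqref{curl}, the right-hand side is $([A,M]-(\tr A)M)y$, and $\tr A=-\eta|j|^2$ because $\dv u=0$. This expression is continuous in time, so $M$ is $C^1$ and solves \eqref{ODE}.
\end{proof}

We draw two Riccati inequalities from \eqref{ODE}. The second one extends the known fact that ideal motions preserve the ratios of the eigenvalues at a null point \cite{HS}.

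\begin{lemma}\label{l:ric}
Under the assumption of Lemma \ref{l:null}, the following hold.
\begin{enumerate}[(a)]
\item If $u\equiv0$, then, with $Q:=[W,S]$,
\[
\frac{d}{dt}|j|^2=2\eta|j|^4+\eta|Q|^2 .
\]
\item For any $u$, if $\lambda_0$ is an eigenvalue of $M(0)$, then $\lambda(t):=\lambda_0\exp\big(\eta\int_0^t|j|^2\big)$ is an eigenvalue of $M(t)$, and $q:=|\operatorname{Im}\lambda|$ satisfies $q'\geq4\eta q^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrix $Q$ is symmetric. Since $M=S+W/2$, we have $[WM,M]=[W,M]M=QM$. Thus $M'=\eta(QM+|j|^2M)$, and
\[
W'=\eta\Big([Q,S]+\tfrac12(QW+WQ)+|j|^2W\Big).
\]
By cyclicity of the trace,
\[
\langle[Q,S],W\rangle=\tr\big(Q\,[W,S]\big)=|Q|^2,\qquad\langle QW+WQ,W\rangle=-2\tr\big([W,S]\,W^2\big)=0 .
\]
The identity follows, because $\frac{d}{dt}|j|^2=\langle W',W\rangle$ and $|W|^2=2|j|^2$.

(b) Let $F'=AF$ with $F(0)=I$. By \eqref{ODE},
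\[
M(t)=\exp\Big(\eta\int_0^t|j|^2\Big)\,F(t)M(0)F(t)^{-1}.
\]
This proves the claim on $\lambda(t)$, and $q'=\eta|j|^2q$. If $\xi\in\mathbb C^3$ is a unit eigenvector for $\lambda(t)$, then $\xi^*S\xi$ is real, so $q=\frac12|\xi^*W\xi|\leq\frac12|j|$. Hence $q'\geq4\eta q^3$.
\end{proof}

\subsection{Basic energy estimates}

By the second identity in \eqref{ipp}, $\int B\cdot\curl(w\times B)=-\int w\cdot v$. The term $\int u\cdot v$ cancels against the work of the Lorentz force in the momentum equation, and we obtain
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\big(\|u\|_{L^2}^2+\|B\|_{L^2}^2\big)+\nu\|\nabla u\|_{L^2}^2+\eta\|v\|_{L^2}^2=0 .
\end{equation}

\subsection{Higher order estimates}\label{ss:higher}

For an integer $k\geq3$, let $E_k:=\|u\|_{H^k}^2+\|B\|_{H^k}^2$, where $\|f\|_{H^k}^2=\sum_{|\al|\leq k}\|\pa^\al f\|_{L^2}^2$. The dissipation does not control $|B|\,\pa^\al J$, but only $\pa^\al J\times B$. We therefore keep the product $v$ as a single unknown. The cancellation below is the one used in \cite{BFV} for the incompressible model.

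\subsubsection{The general case}

Let $1\leq|\al|\leq k$. Leibniz's rule gives
\[
\pa_t\pa^\al B=\curl(\pa^\al w\times B)+\curl(w\times\pa^\al B)+R_\al,\qquad\pa^\al J\times B=\pa^\al v-R_\al'.
\]
Here $R_\al$ is a sum of products $\pa^\beta\nabla w\;\pa^\gamma\nabla B$, and $R_\al'$ is a sum of products $\pa^\beta\nabla B\;\pa^\gamma\nabla B$, with $|\beta|+|\gamma|=|\al|-1$ in both cases. By \eqref{moser},
\[
\|R_\al\|_{L^2}\lesssim\|\nabla w\|_{L^\infty}\|B\|_{H^k}+\|\nabla B\|_{L^\infty}\|w\|_{H^k},\qquad\|R_\al'\|_{L^2}\lesssim\|\nabla B\|_{L^\infty}\|B\|_{H^k}.
\]
We test against $\pa^\al B$ and use both parts of \eqref{ipp}:
\begin{equation}\label{estB}
\frac12\frac{d}{dt}\|\pa^\al B\|_{L^2}^2+\int\pa^\al w\cdot\pa^\al v\lesssim\|\nabla w\|_{L^\infty}E_k+\|\nabla B\|_{L^\infty}\|w\|_{H^k}E_k^{1/2}.
\end{equation}
For the velocity, \eqref{moser} and $\dv u=0$ give
\begin{equation}\label{estu}
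\frac12\frac{d}{dt}\|\pa^\al u\|_{L^2}^2-\int\pa^\al u\cdot\pa^\al v\lesssim\|\nabla u\|_{L^\infty}E_k .
\end{equation}
The two integrals add up to $\eta\|\pa^\al v\|_{L^2}^2$. We sum over $\al$, add \eqref{energy}, and use $\|w\|_{H^k}\leq E_k^{1/2}+\eta\|v\|_{H^k}$ together with Young's inequality. This yields
\begin{equation}\label{main}
\frac{d}{dt}E_k+\eta\|v\|_{H^k}^2\leq C_k\,\Theta\,E_k,\qquad\Theta:=1+\|\nabla u\|_{L^\infty}+\|\nabla B\|_{L^\infty}^2+\|\nabla v\|_{L^\infty}.
\end{equation}

\subsubsection{The planar case}

For planar solutions, the term $\nabla v$ can be removed from $\Theta$. We estimate the contribution of $\curl(u\times B)$ as in \eqref{estB}, with $u$ in place of $w$, and combine it with \eqref{estu}. This gives a bound by $C(\|\nabla u\|_{L^\infty}+\|\nabla B\|_{L^\infty})E_k$.

By \eqref{planar}, with $J_3=\Delta\psi$, the remaining contribution is
\[
-\eta\int\pa^\al J_3\;\pa^\al\big(J_3\,B\cdot B\big).
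\]
Its principal part is $-\eta\int|B|^2|\pa^\al J_3|^2$. The other terms are of two kinds, as in \cite{FG}.

If exactly one of the two factors $B$ is differentiated, we attach the other one to $\pa^\al J_3$. By \eqref{moser}, the term is bounded by
\[
C\,\big\||B|\,\pa^\al J_3\big\|_{L^2}\,\|\nabla B\|_{L^\infty}\|B\|_{H^k},
\]
and its first factor is absorbed by the principal part.

If both are differentiated, we integrate by parts the curl contained in $\pa^\al J_3$. We obtain $\pa^\al B$ against products of three derivatives of $\nabla B$, of total order $|\al|-1$. By \eqref{moser}, such terms are bounded by $C\|\nabla B\|_{L^\infty}^2E_k$. Altogether,
\begin{equation}\label{main2}
\frac{d}{dt}E_k\leq C_k\big(1+\|\nabla u\|_{L^\infty}+\|\nabla B\|_{L^\infty}^2\big)E_k .
\end{equation}

\subsection{Closing the estimates}\label{ss:closing}

By Sobolev embedding, $\Theta\lesssim1+E_3+\|v\|_{H^3}$. Hence \eqref{main} with $k=3$ and Young's inequality give
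\[
\frac{d}{dt}E_3+\frac\eta2\|v\|_{H^3}^2\leq C(1+E_3)^2 .
\]
Set $T:=\big(2C(1+E_3(0))\big)^{-1}$. On $[0,T]$ we have $1+E_3\leq2(1+E_3(0))$. So $\int_0^T\|v\|_{H^3}^2$, and then $\int_0^T\Theta$, are bounded in terms of $E_3(0)$. Gr\"onwall's lemma in \eqref{main} now gives, for every $k\geq3$,
\begin{equation}\label{closed}
\sup_{[0,T]}E_k+\int_0^T\|v\|_{H^k}^2\,dt\leq C\big(k,E_3(0)\big)\,E_k(0).
\end{equation}

\section{Proof of the main results}\label{s:proof}

\subsection{Proof of the local existence}

\paragraph{Approximate solutions.} Let $P_n$ be the projection onto the frequencies $|\xi|\leq n$, and let $\mathbb P$ be the Leray projector. Consider
\[
\pa_tu_n=\nu\Delta u_n+P_n\mathbb P(v_n-u_n\cdot\nabla u_n),\qquad\pa_tB_n=P_n\curl(w_n\times B_n),
\]
with $v_n=\curl B_n\times B_n$, $w_n=u_n+\eta v_n$ and data $(P_nu_0,P_nB_0)$. This is an ODE with locally Lipschitz right-hand side, in the space of divergence-free $L^2$ fields with frequencies $|\xi|\leq n$.

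The estimates of Section \ref{s:apriori} leading to \eqref{closed} come from testing against derivatives of the unknowns. These are invariant under the self-adjoint projections $P_n$ and $\mathbb P$. Hence \eqref{energy} holds, the approximate solutions are global, and \eqref{closed} holds uniformly in $n$.

\paragraph{Convergence.} The sequence $(u_n,B_n)$ is bounded in $L^\infty([0,T];H^m)$, and its time derivative is bounded in $L^\infty([0,T];H^{m-2})$. By Ascoli's theorem and interpolation, a subsequence converges in $C([0,T];H^s_{\rm loc})$ for all $s<m$. In particular, the fields and their gradients converge locally uniformly.

The non-linear terms $v_n$, $u_n\cdot\nabla u_n$ and $w_n\times B_n$ are bounded in $L^\infty([0,T];L^2)$, so they converge weakly to the expected limits. Since $P_n\to I$ strongly, the limit is a solution. It inherits \eqref{closed} with $k=m$ and is Lipschitz in time with values in $H^{m-2}$. By interpolation, it belongs to $C([0,T];H^s)$ for $s<m$.

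\subsection{Uniqueness and continuation of solutions}

Take two solutions in the class of Theorem \ref{t:local} with $m=3$. Denote by $U$, $b$ and $V$ the differences $u_1-u_2$, $B_1-B_2$ and $v_1-v_2$. Then
\[
\pa_tb=\curl\big((U+\eta V)\times B_1\big)+\curl(w_2\times b),\qquad\curl b\times B_1=V-J_2\times b .
\]
We test this equation against $b$, using \eqref{ipp}, and the difference of the momentum equations against $U$. The terms $\int U\cdot V$ cancel, and we find
\begin{align*}
\frac12\frac{d}{dt}\big(\|U\|_{L^2}^2+\|b\|_{L^2}^2\big)+\eta\|V\|_{L^2}^2\leq{}&\int(U+\eta V)\cdot(J_2\times b)\\
&+C\|\nabla w_2\|_{L^\infty}\|b\|_{L^2}^2+C\|\nabla u_2\|_{L^\infty}\|U\|_{L^2}^2 .
\end{align*}
Young's inequality absorbs $V$. The quantities $\|J_2\|_{L^\infty}^2$, $\|\nabla w_2\|_{L^\infty}$ and $\|\nabla u_2\|_{L^\infty}$ are integrable in time, so Gr\"onwall's lemma gives uniqueness.

The existence time depends only on the $H^3$ norm. By uniqueness, an $H^m$ solution can therefore be continued in $H^m$ as long as its $H^3$ norm stays bounded. Thus $T^*$ does not depend on $m$, and data in $H^\infty$ give solutions in $H^\infty$ on $[0,T^*)$. For these, \eqref{main} applies and proves \eqref{crit}.

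Finally, by \eqref{curl} and the identity $v=B\cdot\nabla B-\frac12\nabla|B|^2$, both systems are invariant under translations in $x_3$ and under the reflection $x_3\mapsto-x_3$. By uniqueness, planar data give planar solutions, to which \eqref{main2} applies. This completes the proof of Theorem \ref{t:local}.

\subsection{The blow-up mechanism at a null point}

\begin{proof}[Proof of Theorem \ref{t:null}]
In case (a), Lemma \ref{l:ric} shows that $|j|$ is non-decreasing and that $(|j|^{-2})'\leq-2\eta$. In case (b), it shows that $(q^{-2})'\leq-8\eta$. Since $|j|^{-2}$ and $q^{-2}$ are positive at time $T$, the two bounds follow. They apply to the solutions of Theorem \ref{t:local}, because $H^s$ embeds into the space of bounded $C^1$ fields with bounded gradient for $s>5/2$.

It remains to prove the density statements. For a trace-free matrix $L$ and a cut-off function $\chi$ equal to $1$ near the origin, the field
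\[
V_L:=\tfrac13\curl\big(\chi\,(Lx)\times x\big)
\]
is smooth, divergence-free, compactly supported, and equal to $Lx$ near the origin.

On $\R^3$, consider the fields having a null point at which the Jacobian matrix is invertible and has a non-real eigenvalue. They form an open set, by the implicit function theorem, and (b) applies to them. Compactly supported divergence-free fields are dense. Given such a field, add $\veps V_L(\cdot-x_0)$, where $x_0$ lies outside its support and $L$ has eigenvalues $1\pm i$ and $-2$. The result belongs to our open set, which is therefore dense.

On $\T^3$, consider the fields having a null point at which the Jacobian matrix is invertible and not symmetric. They form an open set, and (a) applies to them. Such matrices are dense among trace-free matrices. So any field vanishing at $x_0$ is brought into this set by adding $V_L(\cdot-x_0)$, with $L$ arbitrarily small.
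\end{proof}

\subsection{The blow-up mechanism for planar fields}

Let $(u,B)$ be a planar solution with $B_0=\nabla^\perp\psi_0$, viewed as a function on $\R^2$. Define $\psi(t):=\psi_0-\int_0^t(w\times B)\cdot e_3$. Then $B=\nabla^\perp\psi$, the difference $\psi-\psi_0$ is periodic, and $\psi$ is $C^1$ in time and $C^2$ in space. It solves $\pa_t\psi+w\cdot\nabla\psi=0$, that is,
\begin{equation}\label{psi}
\pa_t\psi+u\cdot\nabla\psi=\eta\,|\nabla\psi|^2\Delta\psi .
\end{equation}
Since $w\in L^2([0,T];H^3)$ for $T<T^*$, its flow $\Phi_t$ is a $C^1$ diffeomorphism, and
\begin{equation}\label{frozen}
\psi(t)=\psi_0\circ\Phi_t^{-1}\qquad\text{for all }t<T^* .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:planar}]
Here $\psi$ is periodic, and $\osc\psi(t)=\osc\psi_0>0$ by \eqref{frozen}. Identity \eqref{energy} is valid at $H^3$ regularity. Together with Lemma \ref{l:osc}, it gives, for every $T<T^*$,
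\[
\eta\,T\,(\osc\psi_0)^4\leq C\eta\int_0^T\|v\|_{L^2}^2\,dt\leq C\big(\|u_0\|_{L^2}^2+\|B_0\|_{L^2}^2\big).\qedhere
\]
\end{proof}

We turn to fields without null points. The graph of $\Psi_N$ consists of ridges and valleys. Near $x_2=0$ they have width of order $N^{-1}$, whereas near $x_2=-\pi/2$ they are much wider. We show that \eqref{psi} lowers the thin part of the ridges before the wide part has moved. This would create a local maximum of $\psi$, which \eqref{frozen} forbids.

\begin{proof}[Proof of Theorem \ref{t:free}]
Set
\[
t_1:=\frac{8^{22}-1}{198\,\eta H^2N^4}\leq\frac1{\eta N^4},
\]
and assume for contradiction that $T^*>t_1$. Constants below depend only on $\eta$ and $\nu$, and $o(1)$ refers to the limit $N\to\infty$. We denote by $D(q,r)$ the closed disc of centre $q$ and radius $r$.

\medskip
\noindent\emph{Step 1: the fluid hardly moves.} Let $\ell(t):=\int_0^t\|u\|_{L^\infty}$. We claim that
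\begin{equation}\label{ell}
\ell(t_1)\leq CN^{-3}.
\end{equation}
There is nothing to prove for \eqref{MF}. For \eqref{AD}, identity \eqref{energy} gives $\int_0^{t_1}\|v\|_{L^2}^2\leq CN^2$. Since $u_0=0$, it follows that on $[0,t_1]$
\[
\|u(t)\|_{L^2}\leq\int_0^{t_1}\|v\|_{L^2}\leq CN^{-1}.
\]
On $\T^2$ one has $\int(u\cdot\nabla u)\cdot\Delta u=0$. Testing the momentum equation against $-\Delta u$ thus gives
\[
\int_0^{t_1}\|\Delta u\|_{L^2}^2\leq\nu^{-2}\int_0^{t_1}\|v\|_{L^2}^2\leq CN^2 .
\]
The mean of $u$ is zero, so Agmon's inequality reads $\|u\|_{L^\infty}^2\lesssim\|u\|_{L^2}\|\Delta u\|_{L^2}$. By H\"older's inequality, $\ell(t_1)\leq CN^{-1/2}\,t_1^{3/4}\,N^{1/2}$, which is \eqref{ell}.

Next, the function $\psi-x_2$ is periodic. At a point of maximum we have $\nabla\psi=e_2$ and $\Delta\psi\leq0$, so $\pa_t\psi\leq\|u\|_{L^\infty}$ by \eqref{psi}. The same argument applies at a minimum. Hence, for large $N$,
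\begin{equation}\label{sup}
|\psi(t,x)-x_2|\leq H+1+\ell(t)\leq H+2\qquad\text{on }[0,t_1]\times\R^2 .
\end{equation}

\medskip
\noindent\emph{Step 2: the thin ridges are lowered.} Fix $x_1\in\R$. For large $N$, there is $s$ with $|s|\leq4/N$ and $x_1+N\sin s\in\pi+2\pi\mathbb Z$. Let $q:=(x_1,s)$. On $D(q,1/N)$, the argument of the cosine in \eqref{Psi} differs from its value at $q$ by at most $\sqrt2<\pi/2$. The cosine is therefore negative, and $\psi_0\leq2$ on that disc.

The function $f:=H+3-\psi$ solves \eqref{psi}. By \eqref{sup}, it is non-negative on $D(q,8/N)\subset\{|x_2|\leq1\}$. Moreover, $f(0)\geq H$ on $D(q,1/N)$. We apply Lemma \ref{l:barrier} with $a_0=H$ and $r_0=1/N$. The choice of $t_1$ gives $r(t_1)=8/N$ and $a(t_1)=8^{-9}H=32$. The point $(x_1,0)$ lies within distance $r(t_1)/2$ of $q$. Using \eqref{ell}, we get
\[
f(t_1,x_1,0)\geq32\,(3/4)^{3/2}-\tfrac32HN\ell(t_1)\geq16
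\]
for large $N$, uniformly in $x_1$. Thus
\begin{equation}\label{low}
\psi(t_1,x_1,0)\leq H-13\qquad\text{for all }x_1\in\R .
\end{equation}

\medskip
\noindent\emph{Step 3: the wide ridge persists.} Let $p:=(N,-\pi/2)$ and $r_0:=N^{-2/3}$. On $D(p,r_0)$ we have
\[
|x_1+N\sin x_2|\leq r_0+\tfrac12Nr_0^2=o(1),
\]
so $\psi_0\geq H-4$ there for large $N$.

The function $f:=\psi+H+4$ solves \eqref{psi}. By \eqref{sup}, it is non-negative on $D(p,2r_0)\subset\{|x_2|\leq2\}$, and $f(0)\geq2H$ on $D(p,r_0)$. We apply Lemma \ref{l:barrier} with $a_0=2H$. Since $t_1/r_0^4=O(N^{-4/3})$, we have $r(t_1)/r_0\to1$ and $a(t_1)\to2H$. Also $\ell(t_1)/r_0\to0$. Hence $f(t_1,p)\geq2H-o(1)$, and
\begin{equation}\label{high}
\psi(t_1,p)\geq H-5 .
\end{equation}

\medskip
\noindent\emph{Step 4: conclusion.} The function $\psi(t_1)$ is periodic in $x_1$ and, by \eqref{sup}, tends to $-\infty$ as $x_2\to-\infty$. It therefore attains its maximum over the half-plane $\{x_2\leq0\}$. By \eqref{low} and \eqref{high}, this happens in the interior, at a critical point of $\psi(t_1)$. But $\psi_0$ has no critical point, so neither has $\psi(t_1)$, by \eqref{frozen}. This contradiction shows that $T^*\leq t_1$.
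\end{proof}

\appendix
\section{Appendix: a barrier for the flux equation}\label{app}

We construct an expanding subsolution of \eqref{psi}. It is modelled on the Barenblatt-type barriers used for the parabolic $p$-Laplace equation \cite{DiB}. Given $a_0,r_0>0$, set
\[
r(t):=r_0\Big(1+\frac{198\,\eta\,a_0^2\,t}{r_0^4}\Big)^{1/22},\qquad\qquad a(t):=a_0\Big(\frac{r_0}{r(t)}\Big)^9 .
\]

\begin{lemma}\label{l:barrier}
Let $u\in C([0,t_1];L^\infty)$ be continuous, and let $\ell(t)=\int_0^t\|u\|_{L^\infty}$. Let $f\geq0$ be a classical solution of \eqref{psi} on $[0,t_1]\times D(q,r(t_1))$, with $f(0)\geq a_0$ on $D(q,r_0)$. Then, on that cylinder,
\[
f(t,x)\geq a(t)\Big(1-\frac{|x-q|^2}{r(t)^2}\Big)_+^{3/2}-\frac{3a_0}{2r_0}\,\ell(t).
\]
\end{lemma}

\begin{proof}
Let $\sigma:=|x-q|^2/r^2$, $z:=1-\sigma$ and $g:=a\,z_+^{3/2}$. We have $r'=9\eta a^2/r^3$ and $a'=-81\eta a^3/r^4$. Where $z>0$, a direct computation gives
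\[
|\nabla g|^2=\frac{9a^2}{r^2}\,z\sigma,\qquad\Delta g=\frac{3a}{r^2}\,z^{-1/2}(1-3z),\qquad\pa_tg=\frac{27\eta a^3}{r^4}\,z^{1/2}(\sigma-3z).
\]
Therefore
\[
\eta|\nabla g|^2\Delta g-\pa_tg=\frac{81\eta a^3}{r^4}\,z^{5/2}\geq0,\qquad\qquad|\nabla g|\leq\kappa:=\frac{3a_0}{2r_0}.
\]

For $\veps>0$, let $h:=f-g+\kappa\,\ell(t)+\veps(1+t)$. It is positive at $t=0$. Suppose that it vanishes for the first time at a point $(t,x)$. Since $f\geq0$, we must have $g(t,x)>0$. So $x$ is an interior point of the disc, and $g$ is smooth near $(t,x)$. At that point, $\nabla f=\nabla g$, $\Delta f\geq\Delta g$ and $\pa_th\leq0$. On the other hand,
\[
\pa_th\geq\eta|\nabla g|^2\Delta g-\pa_tg-u\cdot\nabla g+\kappa\|u\|_{L^\infty}+\veps\geq\veps ,
\]
a contradiction. Hence $h>0$, and we let $\veps\to0$.
\end{proof}

\end{document}
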